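\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Character Varieties of Squarefree Rank}
\author{Claude}
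\date{Autonomous unpublished manuscript}\begin{document}

\begin{abstract}
In 1996, Rapinchuk, Benyash-Krivets and Chernousov proved that the variety of $n$-dimensional representations of the fundamental group of a closed orientable surface is rational. Its quotient by conjugation, the character variety, is therefore unirational. Whether the quotient is stably rational appears to be unknown for every $n\ge4$. For a free group, the corresponding quotient is the variety of matrix invariants, which is retract rational for squarefree $n$ by work of Saltman. In this paper, we show that for squarefree $n$ the $\GL_n$ character variety of a closed orientable surface of genus at least 2 is universally $\CH_0$-trivial. In particular, its unramified cohomology vanishes in all positive degrees. The same holds for twisted character varieties, for $\PGL_n$, and for the principal components of the $\GL_n$ character varieties of non-orientable surfaces. We obtain stable rationality itself only for $n\le3$.
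\end{abstract}

\maketitle

\section{Introduction}

A variety is \emph{stably rational} if its product with some affine space is rational. It is \emph{retract rational} if the identity map of a dense open subset factors through an open subset of an affine space. In characteristic zero, we call a geometrically integral $F$-variety $X$ \emph{universally $\CH_0$-trivial} if, for a smooth projective model $\overline X$, the map
$$\deg:\CH_0(\overline X_L)\to\Z$$
is bijective for every field $L\supseteq F$. Equivalently, $\overline X$ has an integral decomposition of the diagonal. Each of these three properties implies the next. Proofs of stable irrationality by unramified cohomology, and by specialization of zero-cycles, show that the third one fails.

We study this property for character varieties of closed surfaces. Let $\Gamma_g$ be the fundamental group of a closed orientable surface of genus $g\ge2$. Before one divides by conjugation, the rationality problem has been solved.

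\begin{theorem}\label{th:rbc}\cite{RBC96}
The variety $\Hom(\Gamma_g,\GL_n)$ is absolutely irreducible and rational over $\Q$.
\end{theorem}

Benyash-Krivets and Chernousov~\cite{BKC97} went on to determine the components of the representation varieties of non-orientable surfaces. Li~\cite{Li93} showed that for a connected complex semisimple group $G$, the irreducible components of $\Hom(\Gamma_g,G)$ are indexed by $\pi_1(G)$.

Dividing by conjugation is difficult even for a free group. Write $Z_n$ for the quotient of $\Mat_n\times\Mat_n$ by $\PGL_n$. Its function field is the centre of the generic division algebra of degree $n$. The variety $Z_n$ is rational for $n\le4$ by work of Procesi and Formanek~\cite{For79,For80}. It is stably rational for $n=5,7$ by Bessenrodt and Le Bruyn~\cite{BL91}, and Belmans~\cite{Bel26} has recently proved that $Z_5$ is rational. We will use the following result.

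\begin{theorem}\label{th:saltman}\cite{Sal84}, see also \cite[Corollary 9.8.5]{Lor05}.
If $n$ is squarefree, then $Z_n$ is retract rational.
\end{theorem}

King and Schofield~\cite{KS99} reduced the birational geometry of moduli spaces of vector bundles on a curve to that of the spaces of bundles of degree zero, and deduced rationality in the coprime case with fixed determinant. Their results do not pass to character varieties, since the correspondences between bundles and representations are not algebraic. We know of no result which decides stable rationality, or universal $\CH_0$-triviality, of $\Hom(\Gamma_g,\GL_n)/\PGL_n$ for any $n\ge4$. Our main theorem decides the second property for all squarefree $n$.

\begin{theorem}\label{th:main}
Let $n\ge2$ be squarefree. The following complex varieties are universally $\CH_0$-trivial.
\begin{enumerate}
\item For $g\ge2$ and any $n$th root of unity $\zeta$, the character variety
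$$\{(x_i,y_i)\in\GL_n^{2g}:[x_1,y_1]\cdots[x_g,y_g]=\zeta\}/\PGL_n.$$
\item For $g\ge2$, every component of $\Hom(\Gamma_g,\PGL_n)/\PGL_n$.
\item The two principal components of the $\GL_n$ character variety of a closed non-orientable surface of genus $h\ge3$.
\end{enumerate}
\end{theorem}

Principal components are defined in Section~\ref{sec:main}. For primitive $\zeta$, the varieties in (1) are those of Hausel and Rodriguez-Villegas~\cite{HRV08}.

\begin{cor}\label{cor:unram}
For each of these varieties $X$ and all $i,m\ge1$, the group $H^i_{\nr}(\C(X)/\C,\Z/m\Z)$ is zero.
\end{cor}

Theorem~\ref{th:main} falls short of a solution of the rationality problem. It shows that neither unramified cohomology nor decomposition of the diagonal can give a negative answer in squarefree rank. For $n\ge4$, we do not prove that any of these varieties is stably rational or even retract rational.

The proof concerns the equation $[x,y]=z$ in a division algebra, one prime at a time. Section 2 sets up the notion of $\CH_0$-triviality at a prime. Section 3 treats division algebras of prime degree, and Section 4 reduces squarefree degree to prime degree. Theorem~\ref{th:main} is proved in Section 5. In Section 6 we record what the same method gives in ranks 2 and 3.

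\section{Preliminaries}

All fields contain $\C$. Quotients are rational quotients, that is, models of the field of invariants. We write $[x,y]=xyx^{-1}y^{-1}$. For an element $y$ of a central simple algebra, $\chi(y)$ is its reduced characteristic polynomial and $s_i(y)$ is the $i$th elementary symmetric function of the roots of $\chi(y)$. Thus $s_i$ is a form of degree $i$. We call $y$ \emph{regular} if $\chi(y)$ has distinct roots.

\subsection{Unramified elements}
Let $M$ be a cycle module over $F$ in the sense of Rost~\cite{Ros96}, and let $X$ be a geometrically integral $F$-variety. Put
$$M_{\nr}(X)=A^0(\overline X,M)\subseteq M(F(X)).$$
This group is a stable birational invariant. Its elements can be pulled back along morphisms of smooth varieties, so $\alpha\in M_{\nr}(X)$ has a value in $M(L)$ at each point of $\overline X(L)$. The value at the generic point is $\alpha$ itself, and the values at $R$-equivalent points agree. Corestriction along a finite extension of function fields preserves unramified elements. For these facts, see~\cite{Ros96,Mer08}.

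\begin{theorem}\label{th:merk}\cite[Theorem 2.11]{Mer08}
The variety $X$ is universally $\CH_0$-trivial if and only if $M(F)\to M_{\nr}(X)$ is bijective for every cycle module $M$ over $F$.
\end{theorem}

\begin{defn}
Let $p$ be a prime. A geometrically integral $F$-variety $X$ is \emph{$p$-trivial} if
\begin{enumerate}
\item $X$ has a smooth closed point of degree prime to $p$;
\item $M(F)\to M_{\nr}(X)$ is surjective for every cycle module $M$ over $F$ with values in $\Z_{(p)}$-modules.
\end{enumerate}
\end{defn}

By the moving lemma for zero-cycles, (1) passes to every dense open subset of $X$. So $p$-triviality is a stable birational invariant. Condition (1) also makes the map in (2) injective. Since localization is exact, Theorem~\ref{th:merk} shows that a variety which is $p$-trivial for all $p$ is universally $\CH_0$-trivial.

The following properties are standard consequences of the definition.

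\begin{lemma}\label{lem:formal}
Let $X$ be a geometrically integral $F$-variety. Each of the following conditions implies that $X$ is $p$-trivial.
\begin{enumerate}
\item Over some extension of $F(X)$ of finite degree prime to $p$, the generic point of $\overline X$ is $R$-equivalent to a point of $\overline X(F)$.
\item $X$ is retract rational.
\item $X_{F'}$ is $p$-trivial for some $F'/F$ of finite degree prime to $p$.
\item There is a $p$-trivial variety $X'$ and a dominant generically finite map $X'\dashrightarrow X$ of degree prime to $p$.
\item There is a dominant map $X\dashrightarrow B$ such that $B$ is $p$-trivial over $F$ and the generic fibre is $p$-trivial over $F(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha\in M_{\nr}(X)$, where $M$ has values in $\Z_{(p)}$-modules. In cases (1)--(4) the required closed point clearly exists.

In (1), $\alpha$ and its value at the rational point agree over the given extension. Corestriction shows that they agree over $F(X)$. Condition (2) implies (1), since two points of an affine space lie on a line. In (3) and (4), $\alpha$ becomes constant over $F'(X)$, respectively $F(X')$. Corestriction shows that a multiple of $\alpha$ by an integer prime to $p$ is constant.

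In (5), the hypothesis on the generic fibre shows that $\alpha$ comes from some $\beta\in M(F(B))$. Choose a smooth closed point of the generic fibre of degree $e$ prime to $p$. It gives a smooth projective variety $B'$ with a morphism to $\overline X$, generically finite of degree $e$ over $B$. The image of $\beta$ in $M(F(B'))$ is the pullback of $\alpha$, and so is unramified. Hence $e\beta$ is unramified. Therefore $\beta$ is unramified, and so constant. Finally, the fibre of $B'$ over a sufficiently general closed point of $B$ of degree prime to $p$ gives a zero-cycle of degree prime to $p$ on the smooth locus of $X$.
\end{proof}

\subsection{Forms of degree prime to $p$}

\begin{lemma}\label{lem:bezout}
Suppose that $r<N$ and that $f_1,\dots,f_r$ are forms in $N$ variables over $F$, of degrees prime to $p$. Then they have a common non-trivial zero over an extension of $F$ of finite degree prime to $p$.
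\end{lemma}

\begin{proof}
This is a well-known form of B\'ezout's theorem. Discard any zero forms and add linear forms until $r=N-1$. The refined intersection product~\cite[Chapter 8]{Ful98} is a zero-cycle supported on the common zero locus in $\PP^{N-1}$. Its degree $\prod\deg f_i$ is prime to $p$, so the same is true of one of its points.
\end{proof}

\subsection{Commutator varieties}
Define
$$\cH_n=\{(z,y)\in\SL_n\times\GL_n: y\text{ is regular and }\chi(zy)=\chi(y)\}.$$
Through $(z,y)\mapsto(zy,y)$, this is the variety of pairs of conjugate regular elements of $\GL_n$. It is smooth and irreducible of dimension $2n^2-n$. The solutions $x\in\Mat_n$ of $xy=zyx$ form a vector bundle of rank $n$ over $\cH_n$. The map $(x,y)\mapsto([x,y],y)$ identifies the set of pairs in $\GL_n^2$ with $y$ regular with a dense open subset of this bundle.

\begin{lemma}\label{lem:generic}
The generic fibres of the commutator map $\GL_n^2\to\SL_n$ and of the projection $\cH_n\to\SL_n$ are smooth and geometrically integral.
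\end{lemma}

\begin{proof}
Every diagonal matrix of determinant 1 is the commutator of a diagonal matrix with a cyclic permutation matrix. So both maps are dominant, and their generic fibres are smooth as the characteristic is zero. Let $Y$ be the generic fibre of the first map. The fibre square of this map is isomorphic to $\Hom(\Gamma_2,\GL_n)$, which is irreducible by Theorem~\ref{th:rbc}. Hence $Y\times Y$ is irreducible, and so $Y$ is geometrically irreducible. The second generic fibre is dominated by $Y$.
\end{proof}

\begin{defn}
Let $A$ be a central simple $F$-algebra of degree $n$, and let $z\in A$ have reduced norm 1. We call $z$ \emph{generic} if $s_1(z),\dots,s_{n-1}(z)$ are algebraically independent over $\C$. We write $H_z$ for the $F$-variety of invertible regular elements $y$ of $A$ with
\begin{equation}\label{eq:H}
s_i(zy)=s_i(y),\qquad i=1,\dots,n-1.
\end{equation}
\end{defn}

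The equation for $i=n$ holds automatically. So $H_z$ is the fibre over $z$ of the twist of $\cH_n$ by the $\PGL_n$-torsor of $A$. Over $\overline F$, a generic element lies in every dense conjugation invariant open subset of $\SL_n$ defined over $\C$. For generic $z$, it follows that $H_z$ is smooth and geometrically integral, and that
\begin{equation}\label{eq:Y}
\{(x,y)\in\GL_1(A)^2:[x,y]=z\}\ \text{ is birational to }\ H_z\times\A^n.
\end{equation}

We will often use the fact that a division algebra over $F$ remains a division algebra over the function field of a variety with a smooth $F$-point. A division algebra of degree $p$ also remains one over any extension of degree prime to $p$.

\section{Division algebras of prime degree}

When $n=p$ is prime, the equations (\ref{eq:H}) all have degree less than $p$, and there are $p^2$ variables. This allows us to join points by lines. The use of lines to bound torsion in the Chow group of a complete intersection goes back to Roitman; see~\cite{CL17}. The extra observation needed here is that in a division algebra, the points where the lines meet cannot be singular.

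\begin{prop}\label{prop:prime}
Let $D$ be a central division $F$-algebra of prime degree $p$, and let $z\in D$ be generic. Then $H_z$ is $p$-trivial.
\end{prop}

\begin{proof}
Put $f_i(y)=s_i(zy)-s_i(y)$, and let $C$ be the cone in $D$ defined by $f_1,\dots,f_{p-1}$. Then $H_z$ is open in $C$.

Suppose that $D_L$ is a division algebra. We claim that every non-zero $y\in C(L)$ lies in $H_z$. Certainly $y$ is invertible. If it were central, then $\chi(zy)=\chi(y)$ would force all roots of $\chi(z)$ to be 1, whereas $z$ is generic. So $L(y)$ has degree $p$ over $L$, and $y$ is regular.

By Lemma~\ref{lem:bezout} and the claim, $H_z$ has a point over an extension of degree prime to $p$. By Lemma~\ref{lem:formal}(3), we may assume that there is a point $y_0\in H_z(F)$. Let $L=F(H_z)$, and let $y_1\in H_z(L)$ be the generic point. As $H_z$ is smooth, $D_L$ is a division algebra.

We look for $w\ne0$ such that, for $j=0,1$, the linear span of $y_j$ and $w$ lies in $C$. This means that
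$$f_i(y_j+tw)=0\quad\text{identically in }t,\qquad i=1,\dots,p-1,\quad j=0,1.$$
The constant terms vanish. For $1\le e\le i$, the coefficient of $t^e$ is a form of degree $e<p$ in $w$. The coefficient of $t^i$ is $f_i(w)$ for both values of $j$. So we have
$$\sum_{i=1}^{p-1}(2i-1)=(p-1)^2<p^2$$
equations. By Lemma~\ref{lem:bezout}, they have a non-zero solution $w$ over an extension $L'/L$ of degree prime to $p$.

The algebra $D_{L'}$ is a division algebra, so $w\in H_z(L')$ by the claim. Each map $t\mapsto(1-t)y_j+tw$ has image in $C$ and sends $0$ and $1$ into the smooth open subset $H_z$. Hence $y_0$, $w$ and $y_1$ are $R$-equivalent on a smooth compactification of $H_z$. Now apply Lemma~\ref{lem:formal}(1).
\end{proof}

\section{Reduction to prime degree}

Let $n=md$ with $m\ge2$, and let $V=\C^n$. We will show that, once an invariant subspace of dimension $d$ has been chosen for $y$, the equations (\ref{eq:H}) in degree $n$ reduce to the same equations in degree $d$.

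\subsection{A normal form}
Consider pairs $(U,a)$, where $U\subset V$ has dimension $d$ and $a:V\to V/U$ is linear. They form a vector bundle over the Grassmannian. Let $\pi:V\to V/U$ be the projection. The definition below describes the generic case of Kronecker's normal form for the pencil $(\pi,a)$.

\begin{defn}
Let $W(U,a)$ be the space of sequences $(v_1,\dots,v_m)\in V^m$ with
$$\pi v_1=0,\qquad \pi v_{i+1}=av_i\quad(1\le i<m),\qquad av_m=0.$$
Its dimension is at least $mn-(m+1)(n-d)=d$. The pair $(U,a)$ is \emph{good} if $\dim W(U,a)=d$ and the images of the $m$ projections $W(U,a)\to V$ span $V$.
\end{defn}

This is an open condition. For a good pair, the $m$ projections are injective, and the first identifies $W(U,a)$ with $U$. We obtain maps $\iota_1,\dots,\iota_m:U\to V$, with $\iota_1$ the inclusion, such that
$$V=\bigoplus_{i=1}^m\iota_i(U),\qquad a\iota_i=\pi\iota_{i+1}\quad(i<m),\qquad a\iota_m=0.$$
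In particular, $a$ is surjective with kernel $\iota_m(U)$.

Good pairs exist. Write $V=U_1\oplus\dots\oplus U_m$ with $U_1=U$. Let $N$ map $U_i$ isomorphically onto $U_{i+1}$ for $i<m$ and kill $U_m$, and put $a=\pi N$. An element of $W(U,a)$ has $v_1=u_1$ and $v_{i+1}=Nv_i+u_{i+1}$ with all $u_i\in U$. The last equation reads $\sum_{i\ge2}\pi N^{m-i+1}u_i=0$, so $u_2=\dots=u_m=0$. Thus $(U,\pi N)$ is good, with $\iota_i=N^{i-1}|_U$.

Let $\cB$ be the variety of triples $(z,U,a)$ with $z\in\SL_n$ for which both $(U,a)$ and $(U,az)$ are good. It is irreducible, and
$$\dim\cB=(n^2-1)+d(n-d)+n(n-d)=2n^2-d^2-1.$$
Given a point of $\cB$, write $\iota_i$ and $\iota_i'$ for the maps attached to $(U,a)$ and $(U,az)$. Since $z$ maps $\ker(az)$ onto $\ker a$, there is a unique $z'\in\GL(U)$ with
$$z\iota_m'=\iota_mz'.$$
If $y\in\End(V)$ preserves $U$, we write $\overline y$ for the induced endomorphism of $V/U$.

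\begin{lemma}\label{lem:normal}
Let $(z,U,a)\in\cB$. Then $y\mapsto\delta=y|_U$ is an isomorphism
$$\{y\in\End(V): yU\subseteq U,\ azy=\overline ya\}\longrightarrow\End(U).$$
The element $y$ is invertible if and only if $\delta$ is. Moreover $\det z'=1$, and $\chi(zy)=\chi(y)$ if and only if $\chi(z'\delta)=\chi(\delta)$.
\end{lemma}

\begin{proof}
An element $y$ of the left-hand side, applied term by term, maps $W(U,a)$ into $W(U,az)$. Therefore
\begin{equation}\label{eq:ydelta}
y\iota_i=\iota_i'\delta,\qquad i=1,\dots,m.
\end{equation}
Conversely, given $\delta$, define $y$ by (\ref{eq:ydelta}). Then $y$ restricts to $\delta$ on $U$. The maps $azy\iota_i$ and $\overline ya\iota_i$ both equal $\pi\iota'_{i+1}\delta$ for $i<m$, and both vanish for $i=m$. This proves the first two assertions.

Next, $zy\iota_m=z\iota_m'\delta=\iota_mz'\delta$. So $zy$ acts on $\ker a$ as $z'\delta$, and on $V/\ker a\cong V/U$ as $\overline y$. Hence
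$$\chi(y)=\chi(\delta)\chi(\overline y),\qquad \chi(zy)=\chi(z'\delta)\chi(\overline y).$$
This gives the last assertion. Taking $\delta=1$ and comparing determinants gives $\det z'=\det z=1$.
\end{proof}

\subsection{The reduction}

\begin{prop}\label{prop:reduce}
Let $D$ be a central simple $F$-algebra of degree $d$, let $A=\Mat_m(D)$ with $m\ge2$, and let $z\in A$ be generic. Then there are geometrically integral $F$-varieties and dominant maps
$$H_z\longleftarrow\widetilde H\longleftarrow\widehat H\longrightarrow B$$
with the following properties.
\begin{enumerate}
\item $\widetilde H\to H_z$ is finite of degree $\binom{md}{d}$.
\item $\widehat H$ is open in a vector bundle over $\widetilde H$.
\item $B$ is rational over $F$.
\item The generic fibre of $\widehat H\to B$ is birational to $H_{z'}$ for a generic element $z'$ of $D\otimes_FF(B)$.
\end{enumerate}
\end{prop}

\begin{proof}
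We first work over $\C$ with $z$ variable. Let $\widetilde\cH$ be the variety of triples $(z,y,U)$, where $(z,y)\in\cH_n$ and $U$ is a $y$-invariant subspace of dimension $d$. It is finite \'etale of degree $\binom nd$ over $\cH_n$. It is irreducible, being the image of an open subset of the irreducible variety of triples $(x,y,U)$ with $x,y\in\GL_n$ and $yU=U$.

At a point of $\widetilde\cH$, the matrix $zy$ has distinct eigenvalues, and these include the $n-d$ eigenvalues of $\overline y$. So the maps $a:V\to V/U$ with $azy=\overline ya$ form a vector bundle of rank $n-d$ over $\widetilde\cH$. Let $\widehat\cH$ be the open subset of this bundle on which $(z,U,a)\in\cB$. By Lemma~\ref{lem:normal}, the fibre of $\widehat\cH\to\cB$ over $(z,U,a)$ is the open subset of $H_{z'}$ on which the matrix $y$ of (\ref{eq:ydelta}) is regular.

We check that $\widehat\cH$ is non-empty and dominates $\cB$. Take a general point $(z_0,\delta)$ of $\cH_d$. Write $V=U^m$, let $N$ be the shift, and put
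$$a=\pi N,\qquad z=\diag(t,\dots,t,t^{1-m}z_0),\qquad t\in\C^\times.$$
Then $\det z=1$. The pair $(U,az)$ is good, with $\iota_i'=t^{i-1}\iota_i$. Hence $z'=z_0$ and
$$y=\diag(\delta,t\delta,\dots,t^{m-1}\delta).$$
This matrix is regular for general $t$. So $\widehat\cH$ is non-empty, and therefore irreducible of dimension $(2n^2-n)+(n-d)=2n^2-d$. The fibre through the point just constructed has dimension
$$\dim H_{z_0}=d^2-d+1=\dim\widehat\cH-\dim\cB.$$
It follows that $\widehat\cH\to\cB$ is dominant. The example also shows that $z'$ is generic at the generic point of $\cB$. By Lemma~\ref{lem:generic}, the generic fibre of $\widehat\cH\to\cB$ is geometrically integral. The fibres of $\cB\to\SL_n$ are open in the variety of pairs $(U,a)$. Hence the generic fibres of $\widehat\cH$ and of $\widetilde\cH$ over $\SL_n$ are geometrically integral as well.

All these maps and vector bundles are $\PGL_n$-equivariant. Twist them by the torsor of $A$, and let $\widetilde H$, $\widehat H$ and $B$ be the fibres over the given generic element $z$. Statements (1) and (2) follow. The variety $B$ is open in a vector bundle over the twisted Grassmannian. The latter is the projective space of dimension $m-1$ over $D$, which is rational. This proves (3). Over its function field, the twist of $\End(U)$ is the endomorphism algebra of a free $D$-module of rank one. It is therefore isomorphic to the scalar extension of $D$, which proves (4).
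\end{proof}

\begin{theorem}\label{th:division}
Let $A$ be a central division $F$-algebra of squarefree degree $n\ge2$, and let $z\in A$ be generic. Then $H_z$ is $p$-trivial for every prime $p$. Hence the variety of solutions of $[x,y]=z$ in $\GL_1(A)$ is universally $\CH_0$-trivial.
\end{theorem}

\begin{proof}
Fix $p$. Put $d=p$ if $p$ divides $n$, and $d=1$ otherwise. Then $m=n/d$ is prime to $p$. Write $A=D\otimes A'$, where $D$ and $A'$ have degrees $d$ and $m$. By Lemma~\ref{lem:formal}(3), we may extend scalars to a maximal subfield of $A'$. We may therefore assume that $A=\Mat_m(D)$, with $D$ still a division algebra.

If $m=1$, apply Proposition~\ref{prop:prime}. Otherwise take the varieties of Proposition~\ref{prop:reduce}. Since $B$ is rational, $D\otimes_FF(B)$ is a division algebra. If $d=p$, then $H_{z'}$ is $p$-trivial by Proposition~\ref{prop:prime}. If $d=1$, then $H_{z'}=\Gm$. In both cases $\widehat H$ is $p$-trivial by Lemma~\ref{lem:formal}(5), and so is the stably birational variety $\widetilde H$. Finally,
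$$\binom{md}{d}\equiv m\not\equiv0\pmod p.$$
So $H_z$ is $p$-trivial by Lemma~\ref{lem:formal}(4). The last assertion follows from (\ref{eq:Y}).
\end{proof}

\section{Character varieties of closed surfaces}\label{sec:main}

We treat all surfaces together by separating one handle. In each case we define an irreducible $\PGL_n$-variety $S$ and an equivariant map $z:S\to\SL_n$.

For an orientable surface of genus $g\ge2$ and an $n$th root of unity $\zeta$, put
$$S=\GL_n^{2g-2},\qquad z=\zeta\,([x_2,y_2]\cdots[x_g,y_g])^{-1}.$$
The fundamental group of a non-orientable surface of genus $h\ge3$ has generators $x,y,u_1,\dots,u_{h-2}$ and the relation $[x,y]u_1^2\cdots u_{h-2}^2=1$. In any representation, $\epsilon=\det(u_1\cdots u_{h-2})$ is $\pm1$. For each sign $\epsilon$, put
$$S=\{(u_i)\in\GL_n^{h-2}:\det(u_1\cdots u_{h-2})=\epsilon\},\qquad z=(u_1^2\cdots u_{h-2}^2)^{-1}.$$
Replacing $u_1$ by a fixed scalar multiple of $u_1\cdots u_{h-2}$ gives an equivariant isomorphism $S\cong\SL_n\times\GL_n^{h-3}$.

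In all cases $z$ is dominant, because the commutator map and the squaring map are dominant. By Lemma~\ref{lem:generic}, the variety
$$\{(x,y,s)\in\GL_n^2\times S:[x,y]=z(s)\}$$
has a unique irreducible component $R$ which dominates $S$.

\begin{defn}
We call $R$ and $X=R/\PGL_n$ \emph{principal components}.
\end{defn}

In the orientable case there are no other components. Indeed, dividing by scalar matrices gives the part of $\Hom(\Gamma_g,\PGL_n)$ with invariant $\zeta$, and this is irreducible by~\cite{Li93}. For the full list of components in the non-orientable case, see~\cite{BKC97}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
As $z$ is dominant, $R$ also dominates $\GL_n^2$. So $\PGL_n$ acts generically freely on $R$. By the no-name lemma,
$$X'=(R\times\Mat_n\times\Mat_n)/\PGL_n$$
is birational to $X\times\A^{2n^2}$. We have dominant maps
$$X'\dashrightarrow S'=(S\times\Mat_n\times\Mat_n)/\PGL_n\dashrightarrow Z_n.$$
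Fix a prime $p$. The variety $Z_n$ is $p$-trivial by Theorem~\ref{th:saltman} and Lemma~\ref{lem:formal}(2).

Let $A$ be the generic division algebra over $\C(Z_n)$. The generic fibre of $S'\dashrightarrow Z_n$ is $\GL_1(A)^{2g-2}$ in the orientable case, and $\SL_1(A)\times\GL_1(A)^{h-3}$ in the non-orientable case. The group $\GL_1(A)$ is rational. For every field $L\supseteq\C(Z_n)$, the group of $R$-equivalence classes of $\SL_1(A)(L)$ is $SK_1(A_L)$, by a theorem of Voskresenskii~\cite[\S18.2]{Vos98}. This group is trivial for squarefree index by Wang's theorem~\cite{Wan50}. So the generic fibre is $p$-trivial by Lemma~\ref{lem:formal}(1), and $S'$ is $p$-trivial by Lemma~\ref{lem:formal}(5).

That generic fibre has a smooth rational point, so $A$ remains a division algebra over $\C(S')$. The map $z$ defines an element of this algebra, which is generic since $z$ is dominant. The generic fibre of $X'\dashrightarrow S'$ is the variety $[x,y]=z$. It is $p$-trivial by Theorem~\ref{th:division} and (\ref{eq:Y}). Applying Lemma~\ref{lem:formal}(5) again, we see that $X'$ and $X$ are $p$-trivial. Since $p$ was arbitrary, (1) and (3) follow.

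Each component in (2) is the quotient of a variety $X$ from (1) by $\Gm^{2g}$, which acts by scaling the $2g$ matrices. None of the $2g$ traces vanishes identically on $R$, since $R$ dominates both $S$ and $\GL_n^2$. Normalizing the traces to 1 shows that $X$ is birational to the product of this component with $\Gm^{2g}$. This proves (2).
\end{proof}

Corollary~\ref{cor:unram} follows by applying Theorem~\ref{th:merk} to Galois cohomology.

\begin{remark}
Theorem~\ref{th:division} does not extend to all degrees. If $A$ is a division algebra of degree 4, then the generic point $z$ of $\SL_1(A)$ has non-trivial class in $SK_1$, by Merkurjev's theorem~\cite{Mer06}. This class has order a power of 2, so it survives extensions of odd degree. Hence the variety $[x,y]=z$ has no closed point of odd degree. This does not show that Theorem~\ref{th:main} fails for $n=4$, and we do not know whether it does.
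\end{remark}

\section{Ranks two and three}

In the two smallest ranks the equations (\ref{eq:H}) have degree at most 2, and we can say more. We claim no novelty for the orientable case with $\zeta=1$, which we believe goes back to~\cite{RBC96}.

\begin{prop}
Let $n=2$ or $3$. The varieties in Theorem~\ref{th:main}(1) are rational, and all the varieties in Theorem~\ref{th:main} are stably rational.
\end{prop}

\begin{proof}
Let $z$ be a generic element of a division algebra $A$ of degree $n$. We first show that $H_z$ is rational. For $n=2$, it is open in a hyperplane. For $n=3$, it is open in the cone defined in a hyperplane by the quadratic form $s_2(zy)-s_2(y)$. After splitting $A$ and diagonalizing $z$, this form has the orthogonal summand
$$\sum_{i<j}(1-z_iz_j)y_{ij}y_{ji}.$$
So its rank is at least 6. By Theorem~\ref{th:division} with $p=2$, the cone has a smooth closed point of odd degree. Springer's theorem shows that the non-degenerate part of the form is isotropic. Hence $H_z$ is rational.

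In the orientable case, $S/\PGL_n$ is birational to the product of $Z_n$ with an affine space, and so is rational. The generic fibre of $X\dashrightarrow S/\PGL_n$ is rational by (\ref{eq:Y}). Hence $X$ is rational, and the varieties in Theorem~\ref{th:main}(2) are stably rational.

In the non-orientable case, the group $\SL_1(A)$ is birational to the total space of its generic maximal torus over the variety of maximal tori, which is rational. This torus has dimension at most 2, so it is rational by Voskresenskii's theorem; see~\cite{Vos98} for both facts. Thus $Z_n$ and both generic fibres in the tower $X'\dashrightarrow S'\dashrightarrow Z_n$ are rational. Therefore $X$ is stably rational.
\end{proof}

\end{document}
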